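\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,xcolor}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\sVect}{\mathrm{sVect}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
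\newcommand{\tS}{\widetilde{\mathbf{S}}}
\newcommand{\e}{\bm{\varepsilon}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hypothesis}[1]{\begin{center}\fcolorbox{black}{black!10}{%
  \begin{minipage}{0.8\textwidth}\textbf{Hypothesis.} \emph{#1}\end{minipage}}%
  \end{center}}

\title[A short proof for $\mathbb{Z}$-modular data]{A short proof that slightly
degenerate categories yield $\mathbb{Z}$-modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a finite set $I$ with a base point $i_0$, and two complex matrices $S$
and $T$ indexed by $I$, the second one diagonal. They form a
\emph{$\mathbb{Z}$-modular datum} when
\begin{enumerate}
\item the row of $S$ indexed by $i_0$ has no zero entry,
\item $S$ is a symmetric unitary matrix with $S^4=\Id$, its square commutes with
  $T$, and $(ST)^3$ is scalar,
\item all the numbers
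  \[
    \sum_{l\in I}\frac{S_{i,l}S_{j,l}\overline{S_{k,l}}}{S_{i_0,l}},
    \qquad i,j,k\in I,
  \]
  are integers.
\end{enumerate}
If none of these integers is negative, one speaks of an
\emph{$\mathbb{N}$-modular datum}.

The data coming from modular categories are of the second kind
\cite[Section 8.16]{egno}, whereas negative integers do occur in those which
Malle attached to imprimitive complex reflection groups \cite{malle}. For cyclic
groups, Bonnaf\'e and Rouquier accounted for the signs with a triangulated
category \cite{br}. A general mechanism was then found by Lacabanne \cite{lac}:
a braided pivotal fusion category, spherical or not, produces a
$\mathbb{Z}$-modular datum as soon as its symmetric center is $\sVect$ with the
odd line of dimension $-1$. This is \cite[Theorem 3.7 and Corollary 3.8]{lac}
(we use the numbering of the arXiv version). We know of no other proof; the
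graded variant in \cite{lac-crossed} relies on \cite{lac}.

Lacabanne's argument adapts the theory of modular categories step by step. It
works with three $S$-matrices and with mixed left and right traces, compares the
category with its reverse, and establishes two families of Gauss sum identities.
The defect of sphericity is measured by a simple object $\bar{\1}$, which is
shown to be invertible before $S^2$ is computed. The argument also draws on the
structure theory of braided fusion categories: the detection of the symmetric
center by the $S$-matrix, the rank of that matrix, and the centralizer of the
adjoint subcategory \cite[8.20.5, 8.20.7, 8.20.8, 8.22.6]{egno}.

We give here a shorter proof of the same theorem. It uses one $S$-matrix and one
braiding, and quotes none of this structure theory. Beyond the formal properties
of duals, traces and twists, the only fact we take for granted is that simple
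objects have non-zero dimension. Unitarity and the Verlinde formula are obtained
first, from a single handle slide. The rest is linear algebra, and comes down to
two observations.
\begin{itemize}
\item When its third index is $\bar{\1}$, the Verlinde formula computes $S^2$.
  So the normalized $S^2$ is an integer matrix. As it is also unitary and
  symmetric, it is a signed permutation matrix and $S^4=\Id$. There is no need
  to know that $\bar{\1}$ is invertible.
\item If $\Theta$ is the diagonal matrix of twists, then
  $\Theta S\Theta=S\Lambda S$ for \emph{some} diagonal matrix $\Lambda$, just
  because a linear form on the fusion ring is a combination of characters. Two
  evaluations of this equality determine $\Lambda$. They give the modular
  relation and the commutation of $S^2$ with $\Theta$ at the same time.
\end{itemize}
The nondegenerate case \cite[Theorem 2.19 and Corollary 2.20]{lac} is covered by
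the same argument.

Our contribution lies in these two observations and in the order of the steps;
the other ingredients are known. Handle slides in pivotal fusion categories
appear in the work of Brugui\`eres and Virelizier \cite{bv}. For ribbon
categories, their use to prove orthogonality relations is due to Brugui\`eres
and to Beliakova and Blanchet \cite{bb}, the unitary case of these relations
going back to Rehren \cite{rehren}; Proposition \ref{prop:fourier} is a signed
pivotal form of \cite[Lemmas 2.13 and 2.15]{muger}. The quotient ring in which we
compute, the object $\bar{\1}$, the statement of Lemma \ref{lem:twist-dual} and
the computation in Lemma \ref{lem:commute} are taken or adapted from \cite{lac}.
We neither use nor revisit the other results of that paper (the finite order of
the twist, supercategories, and the example of cyclic groups).

The plan is the following. Section \ref{sec:cat} gathers the identities that hold
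in every braided pivotal fusion category. The theorem is proved in Section
\ref{sec:sldeg}. In Section \ref{sec:appli}, on which the theorem does not
depend, we recover the invertibility of $\bar{\1}$ and the explicit form of
$S^2$.

\section{Braided pivotal fusion categories}
\label{sec:cat}

\hypothesis{Throughout, $\cC$ is a fusion category over an algebraically closed
field $\Bbbk$ of characteristic zero, with a braiding $c$ and a pivotal structure
$a_X\colon X\to X^{**}$.}

Our conventions are those of \cite{egno} and \cite{lac}, and associativity
constraints are left implicit. Besides $\ev_X\colon X^*\otimes X\to\1$ and
$\coev_X\colon\1\to X\otimes X^*$, we have the morphisms
\[
  \ev'_X=\ev_{X^*}(a_X\otimes\id)\colon X\otimes X^*\to\1,\qquad
  \coev'_X=(\id\otimes a_X^{-1})\coev_{X^*}\colon\1\to X^*\otimes X,
\]
which also satisfy the zigzag identities. The right partial trace of
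$f\in\End(X\otimes W)$ is
\[
  \Tr_W(f)=(\id_X\otimes\ev'_W)(f\otimes\id_{W^*})(\id_X\otimes\coev_W)\in\End(X),
\]
and $\Tr_{Y\otimes W}=\Tr_Y\Tr_W$. For $X=\1$ this is the right quantum trace,
written $\Tr$; it satisfies $\Tr(fg)=\Tr(gf)$. We put
$d(X)=\Tr(\id_X)=\ev'_X\coev_X$, so that $d(X^*)=\ev_X\coev'_X$. If $X$ is simple
then $d(X)\neq0$ \cite[Proposition 4.8.4]{egno}. Endomorphisms of simple objects
are regarded as scalars.

Write $m_{X,Y}=c_{Y,X}c_{X,Y}$. An object $X$ is \emph{transparent} if
$m_{X,Y}=\id$ for all $Y$, and the transparent objects form the \emph{symmetric
center}. The Drinfeld isomorphism $u_X\colon X\to X^{**}$ is characterized by
$\ev_{X^*}(u_X\otimes\id)=\ev_Xc_{X,X^*}$, and the \emph{twist} is the natural
automorphism $\theta=u^{-1}a$ of the identity functor. One has $\theta_{\1}=1$
and \cite[Sections 8.9 and 8.10]{egno}
\begin{equation}
  \label{eq:balancing}
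  \theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\,m_{X,Y}.
\end{equation}

\subsection{The $S$-matrix and characters}

Let $\Irr(\cC)$ be the set of simple objects up to isomorphism, $\Gr(\cC)$ the
Grothendieck ring, and $N_{X,Y}^Z$ the multiplicity of a simple object $Z$ in
$X\otimes Y$. For $X$ simple and $Y$ arbitrary, define scalars
\[
  s_X(Y)=\Tr_Y(m_{X,Y})\qquad\text{and}\qquad
  S_{X,Y}=\Tr(m_{X,Y})=d(X)s_X(Y).
\]
In particular $s_{\1}=d$. By cyclicity of the trace, $S_{X,Y}=S_{Y,X}$ for $X$
and $Y$ simple. This is the matrix called $S^{R,R}$ in \cite{lac}.

Fix an embedding in $\mathbb{C}$ of the field $\Bbbk_{\mathrm{alg}}$ of algebraic
numbers in $\Bbbk$. It extends to the field generated over
$\Bbbk_{\mathrm{alg}}$ by the finitely many $S_{X,Y}$ and $\theta_X$, for
$X,Y\in\Irr(\cC)$. We may therefore treat these scalars as complex numbers.

The first lemma is standard, compare \cite[Lemma 2.4]{muger} and
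\cite[Propositions 2.9 and 2.12]{eno}.

\begin{lemma}
  \label{lem:char}
  Let $X$ be simple. For all objects $Y$ and $W$,
  \begin{equation}
    \label{eq:char}
    \Tr_W(m_{X,Y\otimes W})=s_X(W)\,m_{X,Y}.
  \end{equation}
  The map $s_X\colon\Gr(\cC)\to\mathbb{C}$ is a ring homomorphism, and
  $s_X(Y^*)=\overline{s_X(Y)}$.
\end{lemma}

\begin{proof}
  The hexagon axioms give
  $m_{X,Y\otimes W}=(c_{Y,X}\otimes\id_W)(\id_Y\otimes m_{X,W})(c_{X,Y}\otimes\id_W)$,
  whence \eqref{eq:char}. Applying $\Tr_Y$ shows that $s_X$ is multiplicative.
  Thus the non-zero vector $v=(s_X(Z))_{Z\in\Irr(\cC)}$ is an eigenvector of the
  real matrix $N_Y=(N_{Y,Z}^W)_{Z,W}$, with eigenvalue $s_X(Y)$. The transpose of
  $N_Y$ is $N_{Y^*}$, so $\langle N_{Y^*}v,v\rangle=\langle v,N_Yv\rangle$ for
  the standard Hermitian product. This is the last assertion.
\end{proof}

In particular $d(X)d(X^*)=|d(X)|^2$, and
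$\dim(\cC)=\sum_{X\in\Irr(\cC)}|d(X)|^2$ is positive.

\subsection{Handle slides and symmetric center}

We include a proof of the handle slide, so that the reader can see that it does
not require sphericity.

\begin{lemma}
  \label{lem:slide}
  Let $X$ be an object and let $f_Y\in\End(X\otimes Y)$ be natural in $Y$. Then,
  for every object $Y$,
  \[
    \sum_{W\in\Irr(\cC)}d(W^*)\Tr_W(f_{Y\otimes W})
    =\sum_{Z\in\Irr(\cC)}d(Z^*)\Tr_Z(f_Z)\otimes\id_Y.
  \]
\end{lemma}

\begin{proof}
  Let $W$ and $Z$ be simple. Duality turns morphisms $p\colon Y\otimes W\to Z$
  and $i\colon Z\to Y\otimes W$, bijectively, into morphisms
  \begin{align*}
    p'&=(\ev_Z\otimes\id_{W^*})(\id_{Z^*}\otimes p\otimes\id_{W^*})
        (\id_{Z^*\otimes Y}\otimes\coev_W)\colon Z^*\otimes Y\to W^*,\\
    i'&=(\id_{Z^*\otimes Y}\otimes\ev'_W)(\id_{Z^*}\otimes i\otimes\id_{W^*})
        (\coev'_Z\otimes\id_{W^*})\colon W^*\to Z^*\otimes Y.
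  \end{align*}
  Each of the next four equalities is one zigzag identity:
  \begin{gather}
    \ev_W(p'\otimes\id_W)=\ev_Z(\id_{Z^*}\otimes p),\qquad
    (i'\otimes\id_W)\coev'_W=(\id_{Z^*}\otimes i)\coev'_Z,\label{eq:zigA}\\
    \begin{aligned}
      (p\otimes\id_{W^*})(\id_Y\otimes\coev_W)&=(\id_Z\otimes p')(\coev_Z\otimes\id_Y),\\
      (\id_Y\otimes\ev'_W)(i\otimes\id_{W^*})&=(\ev'_Z\otimes\id_Y)(\id_Z\otimes i').
    \end{aligned}\label{eq:zigB}
  \end{gather}
  Composing the two equalities of \eqref{eq:zigA} gives the equality of scalars
  $d(W^*)\,p'i'=d(Z^*)\,pi$.

  For each pair $(W,Z)$, choose bases $(p_\alpha)$ of $\Hom(Y\otimes W,Z)$ and
  $(i_\alpha)$ of $\Hom(Z,Y\otimes W)$ which are dual, in the sense that
  $p_\alpha i_\beta=\delta_{\alpha,\beta}$. We have just seen that $(p'_\alpha)$
  and $\bigl(\frac{d(W^*)}{d(Z^*)}i'_\alpha\bigr)$ are dual bases as well. By
  semisimplicity, for fixed $W$ and for fixed $Z$ respectively,
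  \begin{equation}
    \label{eq:resolutions}
    \sum_{Z,\alpha}i_\alpha p_\alpha=\id_{Y\otimes W}
    \qquad\text{and}\qquad
    \sum_{W,\alpha}d(W^*)\,i'_\alpha p'_\alpha=d(Z^*)\,\id_{Z^*\otimes Y}.
  \end{equation}
  The first formula and naturality give
  $f_{Y\otimes W}=\sum_{Z,\alpha}(\id_X\otimes i_\alpha)f_Z(\id_X\otimes p_\alpha)$.
  By \eqref{eq:zigB},
  \[
    \Tr_W(f_{Y\otimes W})=\sum_{Z,\alpha}(\id_X\otimes\ev'_Z\otimes\id_Y)
    (f_Z\otimes i'_\alpha p'_\alpha)(\id_X\otimes\coev_Z\otimes\id_Y).
  \]
  Multiply by $d(W^*)$, sum over $W$, and apply the second formula of
  \eqref{eq:resolutions}.
\end{proof}

\begin{corollary}
  \label{cor:kill}
  If a simple object $X$ is not transparent, then
  $\sum_{W\in\Irr(\cC)}d(W^*)s_X(W)=0$.
\end{corollary}

\begin{proof}
  Call this sum $\omega$. By \eqref{eq:char}, Lemma \ref{lem:slide} for
  $f_Y=m_{X,Y}$ says that $\omega\,m_{X,Y}=\omega\,\id$ for all $Y$.
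\end{proof}

\subsection{Twists and duality}

\begin{lemma}
  \label{lem:twist-dual}
  If $X$ is simple, then $\theta_X^{-1}d(X)=\theta_{X^*}^{-1}d(X^*)$.
\end{lemma}

\begin{proof}
  Since $a=u\theta$, we have $\ev'_X=\theta_X\,\ev_Xc_{X,X^*}$, hence
  \begin{equation}
    \label{eq:eight}
    \theta_X^{-1}d(X)=\ev_X\,c_{X,X^*}\,\coev_X.
  \end{equation}
  An endomorphism of $\1$ equals its dual. Now $(\coev_X)^*=\ev_{X^*}$,
  $(\ev_X)^*=\coev_{X^*}$ and $(c_{X,Y})^*=c_{X^*,Y^*}$
  \cite[Exercise 8.9.2]{egno}. So the dual of the right-hand side is
  $\ev_{X^*}c_{X^*,X^{**}}\coev_{X^*}$, which is the same expression for $X^*$.
\end{proof}

\section{Slightly degenerate categories}
\label{sec:sldeg}

The category $\cC$ is \emph{nondegenerate} if $\1$ is its only transparent simple
object, and \emph{slightly degenerate} if its symmetric center is $\sVect$
\cite[Definition 2.5]{eno-weakly}. In the latter case the transparent simple
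objects are $\1$ and the odd line $\e$, with $\e\otimes\e\simeq\1$, and
\eqref{eq:eight} shows that $d(\e)=-\theta_{\e}$.

\hypothesis{For the rest of the paper, $\cC$ is either slightly degenerate with
$d(\e)=-1$, that is $\theta_{\e}=1$, or nondegenerate.}

In the first case, for $X$ and $W$ simple,
\begin{equation}
  \label{eq:eps}
  d(\e\otimes X)=-d(X),\qquad s_W(\e\otimes X)=-s_W(X),\qquad
  \theta_{\e\otimes X}=\theta_X.
\end{equation}
As $d(X)\neq0$, it follows that $\e\otimes X\not\simeq X$. Let
$J\subset\Irr(\cC)$ contain $\1$ and exactly one object of each pair
$\{X,\e\otimes X\}$, and let
\[
  A=\Gr(\cC)/([\e]+[\1]).
\]
In the nondegenerate case, take $J=\Irr(\cC)$ and $A=\Gr(\cC)$, and disregard
every mention of $\e$.

We denote an object and its class in $A$ by the same letter. The commutative ring
$A$ has $J$ as a $\mathbb{Z}$-basis, with structure constants
$sN_{X,Y}^Z=N_{X,Y}^Z-N_{X,Y}^{\e\otimes Z}$. Duality induces an involution
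$x\mapsto x^*$ of $A$, and the characters $s_W$ factor through $A$. We set
\begin{gather*}
  \bS=(S_{X,Y})_{X,Y\in J},\qquad \Theta=\diag(\theta_X)_{X\in J},\qquad
  \bT=\Theta^{-1},\\
  D=\sum_{X\in J}|d(X)|^2,\qquad
  \tau^{\pm}=\sum_{X\in J}\theta_X^{\pm1}|d(X)|^2.
\end{gather*}
By \eqref{eq:eps}, any set of representatives of the pairs $\{X,\e\otimes X\}$
gives the same numbers $D$ and $\tau^\pm$. In \cite{lac} they are written
$\mathrm{sdim}(\cC)$ and $\mathrm{s}\tau^\pm(\cC)$.

\subsection{Unitarity and the Verlinde formula}

Let $t(x)$ be the coefficient of $\1$ in $x\in A$. For $X$ simple, $t(X)=d(X)$ if
$X$ is transparent and $t(X)=0$ otherwise; in particular $t(x^*)=t(x)$. For
$X,Z\in J$, the object $X\otimes Z^*$ contains $\1$ with multiplicity
$\delta_{X,Z}$, and does not contain $\e$ because $X\not\simeq\e\otimes Z$.
Hence $t(xZ^*)$ \emph{is the coefficient of $Z$ in $x$}.

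\begin{proposition}
  \label{prop:fourier}
  For $x\in A$ and $Z\in J$,
  \[
    t(xZ^*)=\frac1D\sum_{W\in J}d(W)s_W(x)\overline{\bS_{W,Z}}.
  \]
\end{proposition}

\begin{proof}
  For $X$ simple, the symmetry of $S$ gives
  \[
    \sum_{W\in J}|d(W)|^2s_W(X)=d(X)\sum_{W\in J}d(W^*)s_X(W).
  \]
  If $X$ is transparent, this equals $d(X)D$. Otherwise it vanishes by Corollary
  \ref{cor:kill}, because $d(W^*)s_X(W)$ does not change when $W$ is replaced by
  $\e\otimes W$. Therefore $\sum_{W\in J}|d(W)|^2s_W=Dt$. Evaluate at $xZ^*$ and
  use $s_W(xZ^*)=s_W(x)\overline{s_W(Z)}$.
\end{proof}

Taking $x=X$ and then $x=XY$, with $X,Y\in J$, we obtain:

\begin{corollary}[Unitarity and Verlinde formula]
  \label{cor:verlinde}
  The symmetric matrix $\bS$ satisfies $\bS\overline{\bS}=D\,\Id$, and for
  $X,Y,Z\in J$,
  \begin{equation}
    \label{eq:verlinde}
    sN_{X,Y}^Z=\frac1D\sum_{W\in J}
    \frac{\bS_{W,X}\bS_{W,Y}\overline{\bS_{W,Z}}}{d(W)}.
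  \end{equation}
\end{corollary}

\subsection{The square of the $S$-matrix}

Since $\bS$ is invertible, $(s_W)_{W\in J}$ is a basis of
$\Hom_{\mathbb{Z}}(A,\mathbb{C})$. Distinct characters being linearly
independent, $A$ has no other character. So there is a unique $b\in J$ such that
\[
  s_b(x)=d(x^*)\qquad\text{for all }x\in A.
\]
This is the object $\bar{\1}$ of \cite{lac}, renamed so that bars only denote
complex conjugation.

\begin{proposition}
  \label{prop:square}
  We have $|d(b)|=1$ and $\bS^2=D\,d(b)E$, where $E=(sN_{X,Y}^b)_{X,Y\in J}$.
  Moreover $E$ is a signed permutation matrix and $E^2=\Id$.
\end{proposition}

\begin{proof}
  By definition $\bS_{b,W}=d(b)\overline{d(W)}=d(b)\overline{\bS_{\1,W}}$. All
  rows of $\bS$ have norm $\sqrt D$, so $|d(b)|=1$. Hence
  $\overline{\bS_{W,b}}/d(W)=d(b)^{-1}$, and \eqref{eq:verlinde} for $Z=b$ reads
  $E=\bS^2/(D\,d(b))$. The integer matrix $E$ is thus unitary, so it is a signed
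  permutation matrix. Being symmetric, it is its own inverse.
\end{proof}

\subsection{The modular relation}

By \eqref{eq:eps}, there is a linear form $q\colon A\to\mathbb{C}$ with
$q(X)=\Tr(\theta_X)$ for every object $X$. For $X$ and $Y$ simple,
\begin{equation}
  \label{eq:q}
  q(X)=\theta_Xd(X)\qquad\text{and}\qquad q(XY)=\theta_X\theta_YS_{X,Y},
\end{equation}
the second equality being the trace of \eqref{eq:balancing}.

\begin{lemma}
  \label{lem:commute}
  We have $\bS^2\Theta=\theta_b\,\Theta\bS^2$.
\end{lemma}

\begin{proof}
  We must show that $\theta_Y=\theta_b\theta_X$ whenever $E_{X,Y}\neq0$. The
  integer $E_{X,Y}=t(XYb^*)=t(bX^*Y^*)$ is the coefficient of $Y$ in $bX^*$. If
  it is non-zero, then $bX^*=\pm Y$ in $A$, because $E$ is a signed permutation
  matrix. Consequently $q(bX^*)=\theta_Y\,d(b)d(X^*)$. On the other hand, by
  \eqref{eq:q} and Lemma \ref{lem:twist-dual},
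  \[
    q(bX^*)=\theta_b\theta_{X^*}\,d(b)s_b(X^*)
    =\theta_b\theta_{X^*}\,d(b)d(X)=\theta_b\theta_X\,d(b)d(X^*).\qedhere
  \]
\end{proof}

\begin{proposition}
  \label{prop:braid}
  We have $\theta_b=1$, $\tau^-\neq0$ and
  \begin{equation}
    \label{eq:braid}
    \bS\bT\bS=\tau^-\,\Theta\bS\Theta.
  \end{equation}
\end{proposition}

\begin{proof}
  Expand $q$ in the basis of characters, as
  $q=\sum_{W\in J}\lambda_Wd(W)^2s_W$. Evaluating at $XY$ for $X,Y\in J$ gives
  \begin{equation}
    \label{eq:lambda}
    \Theta\bS\Theta=\bS\Lambda\bS,\qquad\text{where }
    \Lambda=\diag(\lambda_W)_{W\in J}.
  \end{equation}
  In particular $\Lambda$ is invertible. Let $v$ be the standard basis vector of
  $\mathbb{C}^J$ indexed by $\1$, so that $\Theta v=v$ and
  $\Lambda v=\lambda_{\1}v$. Applying \eqref{eq:lambda} to $v$ and to
  $\bS^{-1}v$, we find
  \[
    \bS^{-1}\Theta\bS\,v=\Lambda\bS v\qquad\text{and}\qquad
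    \bS\Theta\bS^{-1}v=\lambda_{\1}\bT\bS v.
  \]
  By Lemma \ref{lem:commute}, $\bS\Theta\bS^{-1}=\theta_b\,\bS^{-1}\Theta\bS$.
  The diagonal matrices $\theta_b\Lambda$ and $\lambda_{\1}\bT$ therefore agree
  on $\bS v=(d(W))_{W\in J}$. This vector has no zero coordinate, so
  $\theta_b\Lambda=\lambda_{\1}\bT$. The $(\1,\1)$ entry shows that
  $\theta_b=1$, and \eqref{eq:lambda} becomes
  $\Theta\bS\Theta=\lambda_{\1}\bS\bT\bS$.

  By Lemma \ref{lem:twist-dual}, the $(\1,\1)$ entry of this last equality is
  \[
    1=\lambda_{\1}\sum_{W\in J}\theta_W^{-1}d(W)^2
     =\lambda_{\1}\sum_{W\in J}\theta_{W^*}^{-1}|d(W^*)|^2=\lambda_{\1}\tau^-,
  \]
  since the duals of the elements of $J$ form another set of representatives.
\end{proof}

Choose a square root of $d(b)$, and put $\tS=\bS/z$ with
$z=\sqrt{d(b)}\sqrt{D}$. The values of $d$ are eigenvalues of integer matrices,
so $z$ is algebraic and $\tS$ is defined over $\Bbbk$. Recall that
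$SL_2(\mathbb{Z})=\langle\mathfrak{s},\mathfrak{t}\mid\mathfrak{s}^4=1,\
(\mathfrak{st})^3=\mathfrak{s}^2\rangle$.

\begin{theorem}[Lacabanne]
  \label{thm:main}
  Let $\cC$ be a braided pivotal fusion category over $\Bbbk$ which is slightly
  degenerate with $d(\e)=-1$, or nondegenerate. Then $\bS^2$ commutes with $\bT$,
  and
  \[
    \bS^4=(D\,d(b))^2\,\Id,\qquad(\bS\bT)^3=\tau^-\bS^2,\qquad\tau^+\tau^-=D.
  \]
  With $\xi=\tau^+\sqrt{d(b)}/\sqrt{D}$, we have
  \[
    \tS^4=\Id,\qquad(\tS\bT)^3=\xi^{-1}\tS^2,\qquad(\tS\bT^{-1})^3=\xi\,\Id.
  \]
  In particular, $\mathfrak{s}\mapsto\tS$, $\mathfrak{t}\mapsto\bT$ is a
  projective representation of $SL_2(\mathbb{Z})$.
\end{theorem}

\begin{proof}
  As $\theta_b=1$, Lemma \ref{lem:commute} says that $\bS^2$ commutes with $\bT$.
  Proposition \ref{prop:square} gives $\bS^4=z^4\,\Id$. From \eqref{eq:braid},
  \begin{align*}
    (\bS\bT)^3&=(\bS\bT\bS)\bT\bS\bT=\tau^-\Theta\bS^2\bT=\tau^-\bS^2,\\
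    \tau^-(\bS\Theta)^3&=\bS(\tau^-\Theta\bS\Theta)\bS\Theta
      =\bS^2\bT\bS^2\Theta=z^4\,\Id.
  \end{align*}
  Inverting \eqref{eq:braid} and multiplying by $\bS^2$ gives
  $\tau^-\bS\Theta\bS^{-1}=\bT\bS\bT$. Since $\bS^{-1}=\overline{\bS}/D$, the
  $(\1,\1)$ entry is $\tau^-\tau^+/D=1$. Thus $\xi=z/\tau^-$, and the relations
  for $\tS$ follow on dividing by powers of $z$.
\end{proof}

\begin{corollary}[Lacabanne]
  \label{cor:main}
  The set $J$, with base point $\1$, and the matrices $\tS$ and $\bT^{-1}$ form a
  $\mathbb{Z}$-modular datum, whose integers are the $sN_{X,Y}^Z$. If $\cC$ is
  nondegenerate, this is an $\mathbb{N}$-modular datum.
\end{corollary}

\begin{proof}
  We have $\tS_{\1,X}=d(X)/z\neq0$. Since $|z|^2=D$, Corollary
  \ref{cor:verlinde} says that $\tS$ is symmetric and unitary, and that the sums
  in condition (3) are the $sN_{X,Y}^Z$. The remaining conditions are part of
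  Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
  The arXiv version of \cite[Corollary 3.8]{lac} has $\Irr(\cC)$ and $\dim(\cC)$
  where we have $J$ and $D$, and the constant introduced after
  \cite[Theorem 3.7]{lac} has $d(b)$ where we have $\sqrt{d(b)}$. These are
  misprints: our normalization is that of \cite[Theorem 3.7]{lac} itself.
\end{remark}

\section{An application to the object $\bar{\1}$}
\label{sec:appli}

Although it was not needed above, the invertibility of $b=\bar{\1}$ also follows
from Lemma \ref{lem:slide}. This recovers
\cite[Propositions 2.13, 3.2 and 3.3]{lac}.

\begin{proposition}
  The object $b$ is invertible. For $X,Y\in J$, the entry $E_{X,Y}$ is $1$ if
  $Y\simeq b\otimes X^*$, is $-1$ if $Y\simeq\e\otimes b\otimes X^*$, and is $0$
  otherwise. When it is non-zero, $s_Y(x)=s_X(x^*)$ for all $x\in A$.
\end{proposition}

\begin{proof}
  Define a natural automorphism $\theta'$ of the identity functor by
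  $(\theta'_Y)^*=\theta_{Y^*}$. As $(m_{Y,W})^*=m_{W^*,Y^*}$, it also satisfies
  \eqref{eq:balancing}. So $\psi=\theta\theta'^{-1}$ satisfies
  $\psi_{Y\otimes W}=\psi_Y\otimes\psi_W$, and Lemma \ref{lem:twist-dual} gives
  $\psi_W=d(W)/d(W^*)$ for $W$ simple ($\psi$ is the inverse of the slope of
  \cite{bv}). Let $f_Y=m_{b,Y}(\id_b\otimes\psi_Y)$. For $W$ simple we have
  $s_b(W)\psi_W=d(W)$, hence $\Tr_W(f_W)=d(W)$ and, by \eqref{eq:char},
  $\Tr_W(f_{Y\otimes W})=d(W)f_Y$. Lemma \ref{lem:slide} now reads
  $\dim(\cC)f_Y=\dim(\cC)\,\id$.

  For $Y$ simple, $m_{b,Y}$ is therefore the scalar $\psi_Y^{-1}$, and
  \[
    m_{b\otimes b^*,Y}
    =(\id_b\otimes c_{Y,b^*})(m_{b,Y}\otimes\id_{b^*})(\id_b\otimes c_{b^*,Y})
    =\psi_Y^{-1}\,\id_b\otimes m_{b^*,Y}.
  \]
  Thus $\Tr_Y(m_{b\otimes b^*,Y})$ is a scalar, which means that all the simple
  summands $Z$ of $b\otimes b^*$ have the same character $s_Z$. One of them is
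  $\1$, so this character is $d$, and all of them are transparent by Corollary
  \ref{cor:kill}. But $b\otimes b^*$ contains $\1$ once and does not contain
  $\e$. Hence $b\otimes b^*\simeq\1$.

  It follows that $b\otimes X^*$ is simple. The description of $E$ results from
  this, since $E_{X,Y}$ is the coefficient of $Y$ in $bX^*$. Finally
  $\overline{\bS}=D\bS^{-1}=d(b)^{-1}E\bS$ by Proposition \ref{prop:square}. If
  $E_{X,Y}\neq0$, the characters $\overline{s_X}$ and $s_Y$ are therefore
  proportional, hence equal.
\end{proof}

\end{document}
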